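\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=400pt,totalheight=630pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,xspace}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newcommand{\awfs}{\textsc{awfs}\xspace}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\two}{\mathbf 2}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cod}{\mathrm{cod}}
\newcommand{\alg}[1]{\boldsymbol{#1}}
\newcommand{\Kl}[1]{\mathbf{Kl}(\mathsf{#1})}
\newcommand{\Wk}{\mathbf{Wk}(\mathsf L,\mathsf R)}
\newcommand{\Wki}{\mathbf{Wk}_\infty}
\newcommand{\RAlg}{\mathsf R\text{-}\mathbf{Alg}}
\newcommand{\DAlg}{\mathsf R\text{-}\mathbb A\mathbf{lg}}
\newcommand{\Sq}{\mathbb S\mathbf q}
\newcommand{\SE}{\mathbb S\mathbf{plEpi}}
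\newcommand{\Cati}{\mathbf{Cat}_\infty}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Weak maps of arbitrary AWFS]{Categories and $\infty$-categories of weak maps\\ for arbitrary algebraic weak factorisation systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourke and Garner showed that, for an algebraic weak factorisation system (\awfs) on a category with an initial object, freely splitting the right maps produces the Kleisli category of cofibrant replacement. We determine the result of this process for every \awfs: it is the pushout of the Kleisli category of the comonad $\mathsf L$ along the codomain functor. We show that this remains true when the sections are adjoined up to coherent homotopy, and for \awfs on $\infty$-categories. We then find the exact range of the original theorem: the weak maps are the Kleisli maps of a comonad just when the codomain functor on right maps has a left adjoint, and are pro-representable just when that functor is flat. In these cases, which include all \awfs on categories with an initial object or with pullbacks, the ordinary category of weak maps has its universal property among all $\infty$-categories. In general it does not: every $\infty$-category arises by coherently splitting the right maps of an \awfs on a poset.
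\end{abstract}
\maketitle

\section{Introduction}

An \emph{algebraic weak factorisation system}~\cite{GT}, or \awfs, on a category $\C$ factorises maps by means of a comonad $\mathsf L$ and a monad $\mathsf R$ on the arrow category $\C^\two$. If $\C$ has an initial object, then $\mathsf L$ induces a cofibrant replacement comonad $\mathsf Q$ on $\C$. Among the Kleisli maps of such comonads are the lax and pseudo morphisms of two-dimensional algebra and the homotopy-coherent morphisms of dg-modules. The main theorem of Bourke and Garner's paper~\cite[Theorem~10]{BG2} explains what these have in common: $\Kl Q$ is obtained from $\C$ by freely adjoining a section to each $\mathsf R$-algebra, compatibly with morphisms and composites of algebras.

The category $\Wk$ with this universal property, the \emph{category of weak maps}, exists for every \awfs. In~\cite{BG2} it is related to the comonad only when $\C$ has an initial object, and described by spans when $\C$ has pullbacks. This leaves three questions.
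\begin{enumerate}[(i)]
\item What takes the place of $\Kl Q$ for an arbitrary \awfs?
\item Does the universal property persist if the sections are only required to be compatible up to coherent homotopy?
\item For exactly which \awfs are the weak maps the Kleisli maps of a comonad on $\C$?
\end{enumerate}
We answer all three.

Our first main result, Theorem~\ref{thm:strict}, says that for any \awfs on any category there is a pushout
\begin{equation}\label{eq:po}
\vcenter{\xymatrix@C+1.5em{
\C^\two \ar[r]^-{\text{cofree}} \ar[d]_{\cod} & \Kl L \ar[d]\\
\C \ar[r]_-J & \Wk\rlap{ .}}}
\end{equation}
Equivalently, $\Wk$ is the localisation of $\Kl L$ at the squares with invertible codomain part. As an application, the category of weak maps of an accessible \awfs on an accessible category is always locally small.

The second, Theorem~\ref{thm:infty}, answers (ii). Adjoining the sections coherently yields an $\infty$-category $\Wki$, and we show that this is the same pushout formed among $\infty$-categories. Again there are no hypotheses, and $\C$ may itself be an $\infty$-category. When $\C$ has an initial object we obtain $\Wki\simeq\Kl Q$, so that for an ordinary $\C$ no higher homotopy appears.

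The third, Theorem~\ref{thm:criterion}, answers (iii). Write $c\colon\RAlg\to\C$ for the codomain functor. We show that $J$ has a left adjoint if and only if $c$ does, and that $J$ is flat if and only if $c$ is. In the flat case the weak maps are given by a filtered colimit of spans, and for ordinary $\C$ the strict and coherent constructions agree. We deduce the optimal hypotheses on $\C$ alone: the Kleisli description holds for every \awfs on $\C$ just when each slice of $\C$ has an initial object, and flatness holds for every \awfs just when each slice is cofiltered.

Finally, Section~\ref{sec:ofs} shows that without some hypothesis the strict and coherent constructions can differ arbitrarily: every $\infty$-category is the $\Wki$ of an \awfs on a poset.

The closest earlier work, besides~\cite{BG2}, concerns categories of corners. These were constructed for crossed double categories by Weber~\cite{We} and \v St\v ep\'an~\cite{Ste}, refined by Buckley and Garner~\cite{BuG}, and constructed for double $\infty$-categories with unique fillers by Juran~\cite{Ju}. Up to duality, each of these constructions requires $c$ to be a fibration, which it need not be for a general \awfs. One of our tools, Proposition~\ref{prop:span}, belongs to this circle of ideas; see Remark~\ref{rk:span}. We reach arbitrary \awfs by applying it to an auxiliary double category for which its hypothesis always holds.

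\section{Background material}

Size matters only in Section~\ref{sec:small}. Elsewhere we fix a universe in which the categories under discussion are small, and form spaces, $\Cati$ and filtered colimits relative to it. We treat only the left weak maps of~\cite{BG2}; everything dualises.

\subsection{Algebraic weak factorisation systems}\label{sec:awfs}
We follow the notation of~\cite{BG1,BG2}. An \awfs factorises $f\colon A\to B$ as $Rf\cdot Lf\colon A\to Ef\to B$. The comonad $\mathsf L$ has counit $(1,Rf)$ and comultiplication $(1,\Delta_f)$, and the monad $\mathsf R$ has unit $(Lf,1)$ and multiplication $(\mu_f,1)$. An $\mathsf R$-algebra is written $\alg f=(f,p)$ with $p\colon Ef\to A$, and $\alg Rf=(Rf,\mu_f)$ is the free algebra on $f$.

The algebras are the vertical arrows of a double category $\DAlg$, whose squares are the algebra maps. The composite of $(f,p)\colon A\to B$ and $(g,q)\colon B\to C$ has the structure map obtained by lifting first against $g$ and then against $f$, namely
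\begin{equation}\label{eq:comp}
p\cdot E(1,u)\cdot\Delta_{gf}\ ,\qquad\text{where } u=q\cdot E(f,1)\colon E(gf)\to B\ ;
\end{equation}
here $(f,1)\colon gf\to g$ and $(1,u)\colon L(gf)\to f$. For each $f$ there are squares
\begin{equation}\label{eq:squares}
(Rf,1)\colon\alg Rf\to\alg 1_B\qquad\text{and}\qquad(\Delta_f,1)\colon\alg Rf\to\alg Rf\cdot\alg RLf\ ;
\end{equation}
see~\cite[Remark~4]{BG2} for the second.

Let $\SE(\D)$ be the double category of split epimorphisms in $\D$. By~\cite[Lemma~8]{BG2}, a double functor $\DAlg\to\SE(\D)$ amounts to a functor $F\colon\C\to\D$ with a \emph{system of sections}: maps $\theta_{\alg f}\colon FB\to FA$, natural in $\alg f\colon A\to B$, such that
\[
Ff\cdot\theta_{\alg f}=1\qquad\text{and}\qquad\theta_{\alg g\cdot\alg f}=\theta_{\alg f}\cdot\theta_{\alg g}\ .
\]
The $2$-cells are the natural transformations commuting with the sections. The category $\Wk$ is defined to be the representing object for $\mathbf{DBL}(\DAlg,\SE(-))$.

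\subsection{Facts about $\infty$-categories}
Our references are~\cite{HTT,HA}. Ordinary categories are regarded as $\infty$-categories, $\C(x,y)$ denotes a mapping space, and $\Map(\C,\D)$ is the space of functors. Ends and coends are limits and colimits over twisted arrow categories~\cite{GHN}. We use the following standard facts.

\begin{enumerate}[(F1)]
\item If a functor has a fully faithful right adjoint, then it is a localisation at the maps it inverts~\cite[\S5.2.7]{HTT}. Any pullback of it again has a fully faithful right adjoint, the pullback of the given one.

\item Final functors and right fibrations form a factorisation system on $\Cati$, so that final functors are closed under colimits of arrows. If $p\colon\E\to\B$ factorises as $\E\to\F\to\B$, then the fibre $\F_x$ is the classifying space of $x\downarrow p$. Pullback along a right fibration preserves colimits. See~\cite[\S4.1]{HTT} and~\cite{AF}.

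\item Let $\tau$ be the colimit-preserving functor from simplicial spaces to $\Cati$ with $\tau\Delta^n=[n]$. Every object of $\tau Y$ comes from $Y_0$. Suppose that $Z\to Y$ induces equivalences $Z_n\simeq Y_n\times_{Y_0}Z_0$ by way of the last vertex. Then $\tau Z\to\tau Y$ is a right fibration with the same fibres as $Z_0\to Y_0$. This combines the invariance and base change theorems of~\cite[\S5.1]{Ra}.

\item A cofiltered $\K$ is weakly contractible, the cones on any finite diagram in it form a cofiltered $\infty$-category, and each $\K_{/k}\to\K$ is initial. A space-valued functor on $\C$ is \emph{pro-representable} if it is a filtered colimit of representables $\C(x,-)$, or equivalently if its $\infty$-category of elements is cofiltered. Such functors are closed under retracts. See~\cite[\S\S5.3.1, 5.3.5]{HTT}.

\item An essentially surjective functor $\C\to\D$ with a left adjoint identifies $\D$ with the Kleisli $\infty$-category of the induced comonad on $\C$; this is dual to~\cite[\S7]{HM}.
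\end{enumerate}

A functor $G\colon\C\to\D$ is \emph{flat} if each $\D(y,G-)$ is pro-representable, that is, if each $y\downarrow G$ is cofiltered. Right adjoints are flat.

Following Grothendieck~\cite[\S3.2]{Ma}, we call $p\colon\E\to\B$ \emph{smooth} if each fibre inclusion $\E_x\to x\downarrow p$ is initial. By~\cite[Theorem~4.1.3.1]{HTT}, this says that each $\E_{/e}\to\B_{/pe}$ has weakly contractible fibres. Hence cartesian fibrations are smooth, and smooth functors are stable under pullback and under precomposition with right fibrations. For smooth $p$, the space $\F_x$ in (F2) is the classifying space of $\E_x$.

\subsection{Double $\infty$-categories}
A \emph{double $\infty$-category} $\mathbb A$ is a simplicial object $(\A_n)$ of $\Cati$ satisfying the Segal condition. We picture an object of $\A_n$ as a chain of vertical arrows $A_0\leftarrow\dots\leftarrow A_n$, and write $v_j\colon\A_n\to\A_0$ for its $j$th vertex. Thus the codomain and domain functors on $\A_1$ are $c=v_0$ and $d=v_1$. We write $i\colon\A_0\to\A_1$ for the degeneracy and $\A(A)$ for the fibre of $c$ over $A$. We call $\mathbb A$ \emph{right-connected} if $ci\simeq1$ is the counit of an adjunction $c\dashv i$. The double $\infty$-category of squares is $\Sq(\C)_n=\Fun([n]^\op,\C)$.

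We take Bourke and Garner's characterisation of \awfs~\cite[Theorem~3]{BG2} as the definition in higher dimensions.

\begin{Defn}\label{def:awfs}
An \emph{\awfs on an $\infty$-category} $\C$ is a right-connected double $\infty$-category $\mathbb A$ with a map $V\colon\mathbb A\to\Sq(\C)$ such that $V_0$ is the identity and $V_1\colon\A_1\to\C^\two$ is monadic.
\end{Defn}

For an ordinary \awfs the nerve of $\DAlg$ is of this kind: $c$ is an isofibration, so the strict Segal pullbacks are pullbacks in $\Cati$. For any $\C$, another example is $\Sq(\C)$ itself.

We abbreviate $V_1$ to $V$, and also view it as a transformation $d\Rightarrow c$. Applying $V$ to the unit $a\to ica$ shows that the image of this unit under $d$ is $Va$. Let $\alg R$ be the left adjoint of $V$. The equivalences
\[
\C(c\alg Rf,Y)\simeq\A_1(\alg Rf,iY)\simeq\C^\two(f,1_Y)\simeq\C(\cod f,Y)
\]
show that the unit $f\to V\alg Rf$ is invertible on codomains. We therefore identify $c\alg Rf$ with $\cod f$ and write the unit as $(Lf,1)$. With $Ef=d\alg Rf$ and $Rf=V\alg Rf$, this gives a functorial factorisation $f\simeq Rf\cdot Lf$.

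\section{Categories of weak maps}

\subsection{Weak maps as a pushout}
In the proof of~\cite[Theorem~10]{BG2}, a system of sections is recovered from its values on the free algebras $\alg R(0\to B)$. We adapt that argument by using all free algebras at once.

\begin{Thm}\label{thm:strict}
Let $(\mathsf L,\mathsf R)$ be an \awfs on any category $\C$, and let $\mathcal P$ be the pushout of the cofree functor $\C^\two\to\Kl L$ along $\cod\colon\C^\two\to\C$. There are isomorphisms of categories
\[
\mathbf{CAT}(\mathcal P,\D)\cong\mathbf{DBL}(\DAlg,\SE(\D))\ ,
\]
$2$-natural in $\D$ and lying over $\mathbf{CAT}(\C,\D)$. Thus~\eqref{eq:po} is a pushout.
\end{Thm}

\begin{proof}
A functor $\mathcal P\to\D$ is a functor $F\colon\C\to\D$ with an extension of $F\cdot\cod$ to $\Kl L$. By~\cite[\S5]{Str}, such an extension is a coalgebra structure on $F\cdot\cod$ for the comonad $(-)\cdot\mathsf L$. This consists of maps $\alpha_f\colon FB\to FEf$, natural in $f\colon A\to B$, with
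\begin{equation}\label{eq:coalg}
FRf\cdot\alpha_f=1\qquad\text{and}\qquad F\Delta_f\cdot\alpha_f=\alpha_{Lf}\cdot\alpha_f\ .
\end{equation}

Given a system of sections $\theta$ for $F$, put $\alpha_f=\theta_{\alg Rf}$. This is natural and satisfies the first equation. The second is naturality of $\theta$ at the second square of~\eqref{eq:squares}.

Conversely, given $\alpha$, put $\theta_{\alg f}=Fp\cdot\alpha_f$ for $\alg f=(f,p)$. This is natural in $\alg f$, and is a section of $Ff$ because $fp=Rf$. With the notation of~\eqref{eq:comp},
\begin{align*}
\theta_{\alg g\cdot\alg f}&=Fp\cdot FE(1,u)\cdot F\Delta_{gf}\cdot\alpha_{gf}
=Fp\cdot FE(1,u)\cdot\alpha_{L(gf)}\cdot\alpha_{gf}\\
&=Fp\cdot\alpha_f\cdot Fq\cdot FE(f,1)\cdot\alpha_{gf}
=Fp\cdot\alpha_f\cdot Fq\cdot\alpha_g=\theta_{\alg f}\cdot\theta_{\alg g}\ ,
\end{align*}
by~\eqref{eq:coalg} and naturality of $\alpha$ at $(1,u)$ and at $(f,1)$.

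The two constructions are inverse. Naturality of $\theta$ at $(p,1)\colon\alg Rf\to\alg f$ gives $Fp\cdot\theta_{\alg Rf}=\theta_{\alg f}$, and naturality of $\alpha$ at $(Lf,1)$ gives $F\mu_f\cdot\alpha_{Rf}=F(\mu_f\cdot E(Lf,1))\cdot\alpha_f=\alpha_f$. The formulae show that a transformation $F\Rightarrow F'$ commutes with the $\alpha$'s just when it commutes with the $\theta$'s, and that the correspondence is $2$-natural in $\D$.
\end{proof}

\begin{Rk}
Suppose that $\C$ and all the data of the \awfs are enriched in a complete and cocomplete symmetric monoidal closed $\mathcal V$, and that $F$ is a $\mathcal V$-functor. Each of $\alpha$ and $\theta$ is obtained from the other by whiskering and composing with $\mathcal V$-natural maps, so one is $\mathcal V$-natural just when the other is. Hence the pushout formed in $\mathcal V$-categories classifies $\mathcal V$-natural systems of sections. We do not consider the weaker notion of enrichment over a monoidal \awfs, for which see~\cite{Ca}.
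\end{Rk}

\subsection{Local smallness}\label{sec:small}
It is noted in~\cite[\S3.3]{BG2} that, without an initial object, passing to weak maps can destroy local smallness. Theorem~\ref{thm:strict} rules this out in the accessible case.

\begin{Cor}
If $\C$ is an accessible category and $E\colon\C^\two\to\C$ an accessible functor, then $\Wk$ is locally small.
\end{Cor}

\begin{proof}
Fix $A\in\C$. By~\cite[Theorem~2.19]{AR} there is a regular $\lambda$ such that $\C$ is $\lambda$-accessible, $A$ is $\lambda$-presentable, and $E$ preserves $\lambda$-filtered colimits and $\lambda$-presentable objects. Choose a small full subcategory $\B$ of $\lambda$-presentable objects which meets all their isomorphism classes, contains $A$, and is closed under $E$. Then $\C$ and $\C^\two$ are the free completions of $\B$ and $\B^\two$ under $\lambda$-filtered colimits.

The \awfs restricts to $\B$, where its category of weak maps is small. Let $(F,\alpha)$ correspond as in~\eqref{eq:coalg} to the functor on that category represented by $A$, and let $\bar F\colon\C\to\mathbf{Set}$ be the extension of $F$ preserving $\lambda$-filtered colimits. Both $\bar F$ and $\bar F\cdot\cod$ are left Kan extensions of their restrictions, even as functors to large sets, so transformations out of them correspond bijectively to transformations out of the restrictions. Hence $\alpha$ extends uniquely to an $\bar\alpha$ satisfying~\eqref{eq:coalg}. Moreover, for any such pair $(G,\beta)$ on $\C$ valued in large sets, maps $(\bar F,\bar\alpha)\to(G,\beta)$ correspond to maps $(F,\alpha)\to(G,\beta)|_\B$, and so to elements of $GA$. By the Yoneda lemma, $(\bar F,\bar\alpha)$ is the functor on $\Wk$ represented by $A$, and its values are small.
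\end{proof}

\section{$\infty$-categories of weak maps}

\subsection{Weak maps as weighted colimits}
We first need coherent split epimorphisms. Let $S_n$ be the category with objects $0,\dots,n$, with $S_n(j,k)=\{0,\dots,\min(j,k)\}$, and with composition given by minimum. A monotone map $[m]\to[n]$ acts on both objects and morphisms, so that $S$ is a cosimplicial category. Write $m_j\colon j-1\to j$ and $e_j\colon j\to j-1$ for the morphisms named by $j-1$; then $e_jm_j=1$. The $m_j$'s define a cosimplicial map $[n]\to S_n$.

\begin{Lemma}\label{lem:free}
In $\Cati$ we have $S_n\simeq S_1+_{S_0}\dots+_{S_0}S_1$. For any $\infty$-category $\E$, the fibre of $\Map(S_1,\E)\to\Map([1],\E)$ over $m\colon x\to y$ is the space of \emph{retractions} of $m$, that is, the fibre of $m^*\colon\E(y,x)\to\E(x,x)$ over $1_x$.
\end{Lemma}

\begin{proof}
Let $P_n$ be the simplicial category obtained from the free category on the $e_j$ and $m_j$ by attaching, for each $j$, a $1$-simplex $h_j$ from $e_jm_j$ to the identity. This is a cell complex in Bergner's model structure~\cite{Be}, and both assertions hold for the $P_n$ by construction. So it suffices to show that $P_n\to S_n$ is a weak equivalence on homs. We use a collapsing argument in the style of~\cite{Br}.

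A $q$-simplex of $P_n(j,k)$ is a composable word in the $e$'s, the $m$'s and the $q$-dimensional degeneracies of the $h$'s. Its \emph{expansion} is the word obtained on replacing each letter of the last kind by the corresponding $e_tm_t$. Filter $P_n(j,k)$ by the length of the expansion.

Let $w$ be a word in the $e$'s and $m$'s with $r$ subwords of the form $e_tm_t$. These subwords cannot overlap, so they determine a map $(\Delta^1)^r\to P_n(j,k)$. Under it, the simplices with no coordinate constant at $1$ correspond bijectively to the simplices with expansion $w$, while the others have shorter expansion. Each stage of the filtration thus attaches cubes along $r$-fold pushout-products of $\{1\}\to\Delta^1$. These are anodyne for $r>0$, so the discrete set of words with $r=0$ includes into $P_n(j,k)$ by a weak equivalence. Such a word descends by $e$'s and then ascends by $m$'s, and is determined by its lowest point. These words therefore map bijectively to $S_n(j,k)$.
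\end{proof}

It follows that $\SE(\D)_n=\Fun(S_n,\D)$ is a double $\infty$-category. For ordinary $\D$ it is the nerve of the double category of the same name.

\begin{Defn}
The \emph{$\infty$-category of weak maps} of a right-connected $\mathbb A$ is the weighted colimit $\Wki(\mathbb A)=\int^n\A_n\times S_n$ in $\Cati$. Writing $\mathbf{DBL}_\infty(\mathbb A,\mathbb B)=\int_n\Fun(\A_n,\B_n)$, it is characterised by natural equivalences
\[
\Fun(\Wki(\mathbb A),\D)\simeq\mathbf{DBL}_\infty(\mathbb A,\SE(\D))\ .
\]
\end{Defn}

A simpler colimit is the \emph{codescent object} $|\mathbb Y|=\int^n\Y_n\times[n]$ of a simplicial $\infty$-category $\mathbb Y$. It comes with a functor $J\colon\Y_0\to|\mathbb Y|$ and a transformation $\theta\colon Jc\Rightarrow Jd$. If $\diag\mathbb Y$ is the simplicial space $[n]\mapsto\Map([n],\Y_n)$, then
\begin{equation}\label{eq:diag}
|\mathbb Y|\simeq\textstyle\int^{n,k}\Map([k],\Y_n)\times[k]\times[n]\simeq\tau\diag\mathbb Y
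\end{equation}
naturally in $\mathbb Y$. In particular, $J$ is essentially surjective.

The strict form of the next result is observed in~\cite[\S3.3]{BG2}; compare also the right-connected completion of~\cite{Cl}.

\begin{Prop}\label{prop:codesc}
If $\mathbb A$ is right-connected, then the map $|\mathbb A|\to\Wki(\mathbb A)$ induced by $[n]\to S_n$ is an equivalence.
\end{Prop}

\begin{proof}
Fix $H\colon|\mathbb A|\to\D$ and put $F=HJ$. We show that the fibre of $\Map(\Wki(\mathbb A),\D)\to\Map(|\mathbb A|,\D)$ over $H$ is contractible. Writing both spaces as ends, this fibre is a limit, indexed by the maps $[m]\to[n]$, of fibres of
\[
\Map(S_m,\Fun(\A_n,\D))\to\Map([m],\Fun(\A_n,\D))\ .
\]
By Lemma~\ref{lem:free}, each of these is a product of spaces of retractions of transformations $H\theta v_{jk}\colon Fv_j\Rightarrow Fv_k$, where $v_{jk}\colon\A_n\to\A_1$ selects an edge $j\leqslant k$. It suffices to show that each such space is contractible.

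Let $\rho\colon\A_n\to\A_j$ be restriction to $\{0,\dots,j\}$, and let $\sigma\colon\A_j\to\A_n$ be induced by $\min(-,j)$. By the Segal condition, $\rho$ is a composite of pullbacks of $c$. So by (F1) we have $\rho\dashv\sigma$ with invertible counit. Since $Fv_j$ factors through $\rho$, restriction along $\sigma$ is an equivalence from the space of transformations $G\Rightarrow Fv_j$ to that of transformations $G\sigma\Rightarrow Fv_j\sigma$, for any $G$. Now $v_{jk}\sigma$ factors through $i$, so $H\theta v_{jk}\sigma$ is invertible. Therefore precomposition with $H\theta v_{jk}$ is an equivalence on spaces of transformations into $Fv_j$, and its fibre over the identity is contractible.
\end{proof}

From now on we identify $\Wki(\mathbb A)$ with $|\mathbb A|$.

\subsection{Weak maps as spans}
We next compute the mapping spaces of a codescent object.

\begin{Prop}\label{prop:span}
Let $\mathbb A$ be a double $\infty$-category with $\A_0=\C$ for which $c$ is smooth. Then the map
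\begin{equation}\label{eq:span}
\colim_{a\in\A(A)^\op}\C(da,B)\longrightarrow|\mathbb A|(JA,JB)\ ,\qquad(a,f)\mapsto Jf\cdot\theta_a\ ,
\end{equation}
which is natural in $B$, is an equivalence.
\end{Prop}

\begin{proof}
Fix $B$. We construct the right fibration over $|\mathbb A|$ represented by $JB$. For a simplicial $\infty$-category $\mathbb Y$ over $\mathbb A$, define another by
\[
\mathbb E(\mathbb Y)_n=\Y_{n+1}\times_\C\C_{/B}\ .
\]
Here the pullback is taken along the last vertex, and the simplicial operators act through $[n]\mapsto[n]\star[0]$. The degeneracy $\Y_0\to\Y_1$ induces a functor
\[
s_{\mathbb Y}\colon\Y_0\times_\C\C_{/B}\to\mathbb E(\mathbb Y)_0\to|\mathbb E(\mathbb Y)|\ .
\]

We claim that $s_{\mathbb Y}$ is final. By (F2), the assignment $\mathbb Y\mapsto s_{\mathbb Y}$ preserves colimits and final functors are closed under colimits. So we may assume that $\mathbb Y=\K\times\Delta^m$, where $\K$ is an $\infty$-category and $\Delta^m$ is a levelwise discrete simplicial object. Let $\K_j$ be the pullback of $\C_{/B}$ along the $j$th vertex $\K\to\C$. Sorting the maps $[n+1]\to[m]$ by their last value gives $\mathbb E(\mathbb Y)=\coprod_j\K_j\times\Delta^j$. Then $s_{\mathbb Y}$ is the coproduct of the inclusions $\K_j\times\{j\}\to\K_j\times[j]$, which are right adjoints and hence final. This proves the claim.

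Now let $\mathbb E=\mathbb E(\mathbb A)$, and let $p\colon\mathbb E\to\mathbb A$ delete the last vertex. The functor $p_0$ is a right fibration $\E_0\to\A_1$ followed by $c$, and so is smooth. The Segal condition gives $\E_n\simeq\A_n\times_\C\E_0$ along $v_n$, so each $p_n$ is smooth. Factorise $p$ levelwise as in (F2), obtaining $\mathbb E\to\mathbb F\to\mathbb A$. The fibres of $\F_n\to\A_n$ are the classifying spaces of those of $p_n$. Hence the map of right fibrations $\F_n\to\A_n\times_\C\F_0$ induced by $v_n$ is an equivalence on fibres, and so an equivalence. Since $\F_0\to\C$ is a right fibration, it follows that $\diag\mathbb F\to\diag\mathbb A$ satisfies the hypothesis of (F3). By~\eqref{eq:diag}, the functor $|\mathbb F|\to|\mathbb A|$ is a right fibration, and its fibre over $JA$ is the classifying space of the fibre of $p_0$ over $A$. This is the domain of~\eqref{eq:span}.

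The functor $|\mathbb E|\to|\mathbb F|$ is a colimit of final functors, and so is final. By the claim, so is $\C_{/B}\to|\mathbb F|$. The image $(iB,1_B)$ of $1_B$ is therefore terminal in $|\mathbb F|$. Thus $|\mathbb F|\simeq|\mathbb A|_{/JB}$, by the functor sending an object to the image in $|\mathbb A|$ of its unique map to $(iB,1_B)$. For $(a,f)\in\E_0$ there is such a map, natural in $(a,f)$, namely
\[
(a,f)\to(ida,f)\to(iB,1_B)\ .
\]
Its first part is given by the object of $\E_1$ obtained by repeating the last vertex of $a$, and lies over $\theta_a$. Its second part lies over $Jf$. So the equivalence on fibres is~\eqref{eq:span}.
\end{proof}

\begin{Cor}\label{cor:kleisli}
Let $\mathbb A$ be a double $\infty$-category for which $c$ has a left adjoint $\ell$ with invertible unit. Then $J$ exhibits $|\mathbb A|$ as the Kleisli $\infty$-category of a comonad on $\A_0$ with underlying functor $d\ell$. The unit of the Kleisli adjunction at $JA$ is $\theta_{\ell A}$.
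\end{Cor}

\begin{proof}
The full subcategory $\A(A)$ of $A\downarrow c$ contains the initial object $\ell A$. So $c$ is smooth, and~\eqref{eq:span} says that $f\mapsto Jf\cdot\theta_{\ell A}$ is an equivalence $\A_0(d\ell A,B)\simeq|\mathbb A|(JA,JB)$. As $J$ is essentially surjective, it has a left adjoint as described, and (F5) applies.
\end{proof}

If $\mathbb A$ is right-connected, then $c$ has a fully faithful right adjoint, so any left adjoint of $c$ automatically has invertible unit.

\begin{Rk}\label{rk:span}
For the double categories of~\cite[Theorem~11]{BG2}, taking connected components in~\eqref{eq:span} gives the homs found there; the corner formulae of~\cite{We,Ste,Ju} have the same shape. Dwyer and Kan's calculus of fractions~\cite{DK} is the analogue for localisations. Corollary~\ref{cor:kleisli} can be read as a lax form of the B\'enabou--Roubaud theorem~\cite{BR}, whose usual form for $\infty$-categories is in~\cite[\S4.7.5]{HA}.
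\end{Rk}

\subsection{The universal property among $\infty$-categories}
The codomain functor of an \awfs need not be smooth. However, it always acquires a left adjoint when we work under a variable object of $\C$, and this gives the general theorem.

\begin{Thm}\label{thm:infty}
Let $\mathbb A$ be an \awfs on any $\infty$-category $\C$. Then $L$ underlies a comonad $\mathsf L$ on $\C^\two$, and there is a pushout in $\Cati$
\[
\xymatrix@C+1.5em{
\C^\two \ar[r]^-{\mathrm{cofree}} \ar[d]_{\cod} & \Kl L \ar[d]\\
\C \ar[r]_-J & \Wki(\mathbb A)\rlap{ .}}
\]
If $\C$ has an initial object, then $A\mapsto E(0\to A)$ underlies a comonad $\mathsf Q$, and $\Wki(\mathbb A)\simeq\Kl Q$ under $\C$. For an ordinary \awfs, $\mathsf L$ and $\mathsf Q$ are the usual comonads.
\end{Thm}

\begin{proof}
Define $\mathbb A'$ by
\[
\A'_n=\A_n\times_{\Sq(\C)_n}\Sq(\C)_{n+1}\ ,
\]
again using $[n]\mapsto[n]\star[0]$. As a pullback of Segal objects, it is a double $\infty$-category. An object of $\A'_n$ is a vertical chain $A_0\leftarrow\dots\leftarrow A_n$ with an arbitrary map $x\colon X\to A_n$ of $\C$. Thus $\A'_0=\C^\two$, and on $\A'_1$ we have $d'(a,x)=x$ and $c'(a,x)=Va\cdot x$.

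For $f\colon X\to B$, put $\ell'f=(\alg Rf,Lf)$, so that $c'\ell'f\simeq f$. Given a vertical $b\colon Y\to Z$ and a map $y\colon X'\to Y$, the action of $c'$ on mapping spaces is the composite
\begin{align*}
\A'_1(\ell'f,(b,y))&\simeq\A_1(\alg Rf,b)\times_{\C(X,Y)}\C(X,X')\\
&\simeq\C^\two(f,Vb)\times_{\C(X,Y)}\C(X,X')\\
&\simeq\C(B,Z)\times_{\C(X,Z)}\C(X,X')\simeq\C^\two(f,Vb\cdot y)\ .
\end{align*}
So $\ell'\dashv c'$ with invertible unit. By Corollary~\ref{cor:kleisli}, $J'\colon\C^\two\to|\mathbb A'|$ is the cofree functor into the Kleisli $\infty$-category of a comonad $\mathsf L$ with underlying functor $d'\ell'=L$.

The projection $\pi\colon\mathbb A'\to\mathbb A$ has $\pi_0=\cod$, and so induces a square as displayed. Each $\pi_n$ is the pullback of $\cod$ along $v_n$, and hence a localisation by (F1). Taking ends, the map
\[
\textstyle\int_n\Map(\A_n,\Fun([n],\D))\longrightarrow\int_n\Map(\A'_n,\Fun([n],\D))
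\]
is the inclusion of those components $(H_n)$ for which each $H_n$ inverts the maps inverted by $\pi_n$. Invertibility in $\Fun([n],\D)$ is detected on vertices, and both $H$ and $\pi$ commute with the vertex functors. So the condition holds for all $n$ as soon as it holds for $n=0$. Thus $\Map(|\mathbb A|,\D)$ is the subspace of $\Map(|\mathbb A'|,\D)$ on the functors whose restriction along $J'$ factors through the localisation $\cod$. This says that the square is a pushout.

If $\C$ has an initial object, then $\ell A=\alg R(0\to A)$ is left adjoint to $c=\cod\cdot V$, and Corollary~\ref{cor:kleisli} applies to $\mathbb A$ itself.

Suppose finally that the \awfs is ordinary. Then $|\mathbb A'|$ has discrete mapping spaces $\C^\two(Lf,g)$, and so is an ordinary category. Write $\alpha_f=\theta_{\ell'f}\colon J'f\to J'Lf$ for the unit, which is natural in $f$. The counit and comultiplication of the induced comonad are the unique maps $\epsilon\colon Lf\to f$ and $\delta\colon Lf\to LLf$ with $J'\epsilon\cdot\alpha_f=1$ and $J'\delta\cdot\alpha_f=\alpha_{Lf}\cdot\alpha_f$. The squares~\eqref{eq:squares} lift to squares $\ell'f\to if$ and $\ell'f\to\ell'f\cdot\ell'Lf$ of $\mathbb A'$. Naturality of $\theta$ at these gives $\epsilon=(1,Rf)$ and $\delta=(1,\Delta_f)$. The same argument in $\mathbb A$ identifies $\mathsf Q$.
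\end{proof}

\begin{Cor}\label{cor:ho}
For an ordinary \awfs, $\Wk$ is equivalent under $\C$ to the homotopy category of $\Wki(\DAlg)$.
\end{Cor}

\begin{proof}
Passage to homotopy categories sends pushouts to bicategorical pushouts. The strict pushout~\eqref{eq:po} is a bicategorical one, since the cofree functor is injective on objects.
\end{proof}

\section{Weak maps as Kleisli maps}

\subsection{A necessary and sufficient condition}
By (F5), the weak maps are the Kleisli maps of a comonad on $\C$ just when $J$ has a left adjoint. Corollary~\ref{cor:kleisli} gives a sufficient condition for this. We now show that for an \awfs it is also necessary, and prove the corresponding statement for pro-objects.

\begin{Thm}\label{thm:criterion}
For an \awfs $\mathbb A$ on an $\infty$-category $\C$, the following are equivalent:
\begin{enumerate}[(i)]
\item $J\colon\C\to\Wki(\mathbb A)$ is flat;
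\item there is a flat functor $G\colon\C\to\D$ for which $GV\colon Gd\Rightarrow Gc$ has a section in $\Fun(\A_1,\D)$;
\item $c\colon\A_1\to\C$ is flat.
\end{enumerate}
When they hold, each $\A(A)$ is cofiltered and~\eqref{eq:span} is an equivalence.

Moreover, $J$ has a left adjoint if and only if $c$ has a left adjoint $\ell$, and then $\Wki(\mathbb A)$ is the Kleisli $\infty$-category of a comonad with underlying functor $d\ell$.
\end{Thm}

\begin{proof}
For $A\in\C$, write $N_A$ for the functor $\C(A,c-)$ on $\A_1$.

(i) $\Rightarrow$ (ii). Take $G=J$. Since $c\dashv i$ with invertible counit, restriction along $i$ identifies endomorphisms of $Jc$ with endomorphisms of $J$. The restriction of $JV\cdot\theta$ is the identity, so $\theta$ is a section of $JV$.

(ii) $\Rightarrow$ (iii). Write $\D(GA,G-)\simeq\colim_{k\in\K^\op}\C(X_k,-)$ with $\K$ cofiltered. The element $1_{GA}$ comes from some map $X_{k_0}\to A$. Replacing $\K$ by $\K_{/k_0}$, we obtain a diagram $x_k\colon X_k\to A$ in $\C_{/A}$. By the Yoneda lemma, the induced map $\C(A,-)\to\D(GA,G-)$ is the action of $G$. Filtered colimits of spaces commute with pullbacks, so naturally in $b\in\A_1$ we have
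\begin{equation}\label{eq:retract}
\begin{aligned}
\colim_k\A_1(\alg Rx_k,b)&\simeq\colim_k\ \C(X_k,db)\times_{\C(X_k,cb)}\C(A,cb)\\
&\simeq\D(GA,Gdb)\times_{\D(GA,Gcb)}\C(A,cb)\ .
\end{aligned}
\end{equation}
The projection from this functor to $N_A$ is a pullback of $\D(GA,GV-)$, and so has a section. Thus $N_A$ is a retract of a pro-representable functor, and is pro-representable by (F4).

(iii) $\Rightarrow$ (i). We first show that every object $(g\colon A\to cb,\,b)$ of $A\downarrow c$ receives a map from an object of the full subcategory $\A(A)$. As $A\downarrow c$ is cofiltered, there is a cone on the cospan
\[
(1_A,iA)\longrightarrow(g,icb)\longleftarrow(g,b)
\]
formed by $ig$ and the unit of $c\dashv i$. Applying $d$ to it gives a commutative square in $\C$, which is a map $x\to Vb$ in $\C^\two$ with codomain part $g$, for some $x\colon X\to A$. Its transpose $\alg Rx\to b$ is the required map.

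If every object of a cofiltered $\infty$-category receives a map from a given full subcategory, then that subcategory is cofiltered, since any cone can be precomposed with such a map. Applied to $A\downarrow c$, this shows that $\A(A)$ is cofiltered. Applied to the slices of $A\downarrow c$, it shows that the comma categories of the inclusion $\A(A)\to A\downarrow c$ are cofiltered, and hence weakly contractible. So $c$ is smooth. By Proposition~\ref{prop:span}, the map~\eqref{eq:span} is an equivalence, and it exhibits $\Wki(\mathbb A)(JA,J-)$ as pro-representable. Since $J$ is essentially surjective, it is flat.

We record two consequences of (iii). Smoothness gives $N_A\simeq\colim_{a\in\A(A)^\op}\A_1(a,-)$. Left Kan extension preserves colimits and representables, and $\A(A)$ is weakly contractible, so
\begin{equation}\label{eq:lan}
d_!N_A\simeq\Wki(\mathbb A)(JA,J-)\qquad\text{and}\qquad c_!N_A\simeq\C(A,-)\ .
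\end{equation}

It remains to treat left adjoints. If $c$ has one, Corollary~\ref{cor:kleisli} applies. Suppose that $J$ has one. Then (i)--(iii) hold, and in~\eqref{eq:retract} we may take $G=J$ and $\K$ a point. So $N_A$ is a retract of a representable, and is thus the splitting of a coherent idempotent $e$ of $\A_1$; see~\cite[\S4.4.5]{HTT}. The functors in~\eqref{eq:lan} are the splittings of $de$ and $ce$, and both are representable. So $de$ and $ce$ split in $\C$, whence $Ve$ splits in $\C^\two$. A splitting is a limit, and the monadic functor $V$ creates limits~\cite[\S4.2.3]{HA}. Therefore $e$ splits in $\A_1$ and $N_A$ is representable. As $A$ was arbitrary, $c$ has a left adjoint.
\end{proof}

\begin{Rk}
Constructing an adjoint by splitting an idempotent is an idea of Par\'e~\cite[Exercise~IV.1.4]{ML}; here~\eqref{eq:lan} makes it unnecessary to assume that idempotents split in $\C$. Condition (ii) explains the role of the initial object in~\cite{BG2}: it makes the functor $\C\to1$ flat.
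\end{Rk}

Because $G$ in (ii) is arbitrary, the theorem also settles the question for the strict construction.

\begin{Cor}\label{cor:ordinary}
Let $(\mathsf L,\mathsf R)$ be an \awfs on an ordinary category $\C$.
\begin{enumerate}[(i)]
\item The functor $\C\to\Wk$ is flat if and only if $c\colon\RAlg\to\C$ is. In that case $\Wki(\DAlg)\simeq\Wk$, so that for every $\infty$-category $\D$ we have
\[
\Fun(\Wk,\D)\simeq\mathbf{DBL}_\infty(\DAlg,\SE(\D))\ .
\]
\item $\Wk$ is, under $\C$, the Kleisli category of a comonad if and only if $c$ has a left adjoint.
\end{enumerate}
\end{Cor}

\begin{proof}
If $\C\to\Wk$ is flat, then it witnesses condition (ii) of the theorem, so $c$ is flat. If $c$ is flat, then the mapping spaces of $\Wki(\DAlg)$ are filtered colimits of sets, and so are discrete. By Corollary~\ref{cor:ho} it is then equivalent to $\Wk$, and $\C\to\Wk$ is flat by the theorem. Either condition in (ii) implies flatness, so (ii) follows from (i) and the last part of the theorem.
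\end{proof}

\subsection{Conditions on the base category}
We can now give the weakest hypotheses on $\C$ which work for all \awfs at once.

\begin{Cor}\label{cor:slices}
Let $\C$ be an $\infty$-category.
\begin{enumerate}[(i)]
\item $J$ has a left adjoint for every \awfs on $\C$ if and only if each slice $\C_{/A}$ has an initial object.
\item $J$ is flat for every \awfs on $\C$ if and only if each slice $\C_{/A}$ is cofiltered. In that case
\[
\Wki(\mathbb A)(JA,JB)\simeq\colim_{x\in(\C_{/A})^\op}\C(Ex,B)\ .
\]
\end{enumerate}
The same holds for ordinary \awfs and their ordinary categories of weak maps.
\end{Cor}

\begin{proof}
For necessity, apply Theorem~\ref{thm:criterion} to $\Sq(\C)$, for which $\A(A)=\C_{/A}$. Conversely, suppose that the slices are cofiltered, and consider the map
\[
\colim_{x\in(\C_{/A})^\op}\A_1(\alg Rx,b)\simeq\colim_{x\in(\C_{/A})^\op}\C^\two(x,Vb)\longrightarrow\C(A,cb)\ .
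\]
Its fibre over $g$ is the classifying space of the $\infty$-category of cones on the pair $(g,Vb)$ in $\C_{/cb}$. This is contractible by (F4). So $N_A\simeq\colim_x\A_1(\alg Rx,-)$ is pro-representable, and is representable if $\C_{/A}$ has an initial object. Now apply the theorem and~\eqref{eq:lan}. The ordinary case follows using Corollary~\ref{cor:ordinary}.
\end{proof}

Part (ii) covers categories with an initial object and categories with pullbacks, so that for \awfs the two descriptions of weak maps in~\cite{BG2} are instances of one formula. Part (i) applies, for instance, to the category of fields. For a particular \awfs, Theorem~\ref{thm:criterion} goes further still.

\begin{Ex}
Let $\mathsf P$ be a comonad on a category with binary coproducts, and consider the \awfs for $\mathsf P$-split epis of~\cite[\S4.1]{BG2}. Its algebras are maps $g\colon X\to Y$ with some $p\colon PY\to X$ such that $gp=\epsilon_Y$. The functor $c$ has the left adjoint $A\mapsto(\epsilon_A,1_{PA})$. So the weak maps from $A$ to $B$, strict or coherent, are the maps $PA\to B$. This applies to the category of non-empty sets, whose slices are not cofiltered.
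\end{Ex}

\section{Higher homotopy in categories of weak maps}\label{sec:ofs}

We end by showing that the equivalence $\Wki(\DAlg)\simeq\Wk$ extends neither to all \awfs nor to all the double categories treated in~\cite[Theorem~11]{BG2}.

\subsection{Orthogonal factorisation systems}
An orthogonal factorisation system on an ordinary category is an \awfs whose comonad and monad are idempotent~\cite{GT}.

\begin{Prop}\label{prop:ofs}
For an orthogonal factorisation system on $\C$ with right class $\mathcal M$, the $\infty$-category of weak maps is the $\infty$-categorical localisation $\C[\mathcal M^{-1}]$. Every $\infty$-category arises in this way with $\C$ a poset.
\end{Prop}

\begin{proof}
As $\mathsf L$ is idempotent, $\C^\two\to\Kl L$ has a fully faithful left adjoint, and so is the localisation at the counits $(1,Rf)$. Its pushout along $\cod$ is the localisation of $\C$ at the maps $Rf$, equivalently at $\mathcal M$. The first claim now follows from Theorem~\ref{thm:infty}.

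Any $\infty$-category $\mathcal X$ is the colimit of the simplices of a quasi-category presenting it, and any category receives a final functor from a poset~\cite[\S4.2.3]{HTT}. So $\mathcal X$ is the colimit in $\Cati$ of a diagram of finite ordinals indexed by a poset $I$. Let $\C\to I^\op$ be the corresponding Grothendieck fibration. Then $\C$ is a poset, and it has an orthogonal factorisation system whose left maps are those lying in a fibre and whose right maps are the cartesian ones. By the dual of~\cite[Corollary~3.3.4.3]{HTT}, its localisation at the cartesian maps is $\mathcal X$.
\end{proof}

That every $\infty$-category is some localisation of a poset is due to Barwick and Kan~\cite{BK}. For a small instance of the proposition, take a six-element poset whose nerve is a $2$-sphere, with all maps in the right class. Then $\Wk$ is equivalent to the terminal category, while $\Wki$ is the $2$-sphere.

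On the other hand, flatness is not necessary for the two constructions to agree. For the poset $\bullet\to\bullet\leftarrow\bullet$ with all maps in the right class, both are trivial, although the poset is not cofiltered.

\subsection{Double categories which are not monadic}
Theorem~11 of~\cite{BG2} applies to every pullback-stable, right-connected concrete double category over a category with pullbacks. For those coming from \awfs, Corollaries~\ref{cor:ordinary} and~\ref{cor:slices} show that its category of spans is universal among $\infty$-categories. For others this can fail.

\begin{Ex}
Let $\C$ be the ordinary category of finite groupoids, and let $\mathbb A\subset\Sq(\C)$ have as vertical arrows the equivalences which are surjective on objects, with all commutative squares between them. This is right-connected and pullback-stable. In particular $c$ is a fibration, so Propositions~\ref{prop:codesc} and~\ref{prop:span} apply.

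The fibre $\A(1)$ is equivalent to the category of non-empty finite sets $X$, viewed as indiscrete groupoids. The functors from $X$ to a finite group $G$ form the quotient $G^X/G$ by a free action. Now $\colim_XG^X$ is the classifying space of the category of non-empty finite sets over $G$, which is non-empty and has binary coproducts, and so is contractible. Commuting colimits gives $\Wki(\mathbb A)(J1,JG)\simeq K(G,1)$, which is not discrete unless $G$ is trivial.
\end{Ex}

\end{document}
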